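\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[One twist for all weights]{Twisted central values of modular forms, Siegel units and Galois cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

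\subjclass[2020]{11F67, 11F80, 11G16, 11R34}
\keywords{central value, non-vanishing, Dirichlet twist, Siegel unit, Euler system}

\begin{abstract}
We prove that there is a single Dirichlet character $\chi$ such that the central value of $L(f,\chi,s)$ is nonzero for every Hecke eigenform $f$ of level one and of every weight. The same $\chi$ works for all newforms on $\Gamma_0(3^n)$, for all $n$. One can take $\chi$ of order $2\cdot 3^m$ and conductor $4\ell$, with $\ell$ in a set of primes of positive density.
\end{abstract}

\maketitle

\section{\bf Introduction}

Shimura \cite{Sh} showed that every newform of weight two has a Dirichlet twist whose $L$-function does not vanish at the center, and Rohrlich \cite{Ro} proved this for all cusp forms on $GL(2)$. In these theorems the character depends on the form. The opposite problem, in which the character is fixed and the form varies, has been studied above all for the full modular group.

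Let $f=\sum_{n\geq 1}a_f(n)q^n$ be a normalized cuspidal Hecke eigenform of weight $k$ on $SL_2(\Z)$, let $\chi$ be a primitive Dirichlet character, and put
\[
L(f,\chi,s)=\sum_{n\geq 1}\frac{\chi(n)a_f(n)}{n^s}.
\]
The functional equation relates $L(f,\chi,s)$ to $L(f,\overline{\chi},k-s)$. If $\chi$ is real, then it forces
\begin{equation}\label{forced}
L(f,\chi,k/2)=0\qquad\text{whenever } (-1)^{k/2}\chi(-1)=-1 .
\end{equation}
In the remaining weights Kohnen and Zagier \cite{KZ} expressed the central value through the square of a Fourier coefficient of a form of half-integral weight.

For $\chi=1$ and $4\mid k$, Luo \cite{Luo} proved by analytic methods that a positive proportion of the central values are nonzero, and Balkanova and Frolenkov \cite{BF} obtained the proportion $1/5$. Recently Jin \cite{Jin} proved Zagier's conjecture that all of them are nonzero, and he treated six quadratic characters as well. Xue \cite{Xue} extended this to infinite families of quadratic characters, and obtained proportion one for every fixed quadratic character in the weights allowed by \eqref{forced}. Both authors reduce forms of half-integral weight modulo $2$, so they need $\chi$ to be real.

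This leaves open whether Shimura's theorem holds uniformly:
\begin{quote}
\emph{Is there one character $\chi$ such that $L(f,\chi,k/2)\neq0$ for all eigenforms $f$ of level one and all weights $k$?}
\end{quote}
By \eqref{forced} such a character cannot be real. We know of no non-real character for which non-vanishing had been proved for all eigenforms, even with $k$ restricted to a residue class. In this paper we answer the question affirmatively, and the characters we find also work for all newforms on all the groups $\Gamma_0(3^n)$ (see Theorem \ref{main}).

In place of half-integral weight we use products of two Eisenstein series. By the Rankin--Selberg method such a product records products of periods of all eigenforms at once, as in Zagier's identity \cite{Z} for a product of two Kronecker series. Kato \cite{Ka} lifted these products to Galois cohomology by taking the symbol of two Siegel units. Modulo $3$ his classes, in every weight, are governed by one symbol on the rational curve $Y(3)$. We compute this symbol at the cusps and conclude that the class attached to $f$ and $\chi$ is nonzero. If $\chi(3)=-1$, then the local cohomology at $3$ carries a quadratic form, and the vanishing of the central value would make Kato's class isotropic. For a real character every global class is isotropic. We show that a suitable twist of $3$-power order destroys this isotropy to first order, by an amount that does not depend on $f$.

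Several ingredients have earlier sources. Beilinson elements are computed at the cusps by Fukaya and Kato \cite{FK}, and Eisenstein congruences are used in a similar spirit by Greenberg and Vatsal \cite{GV}. The view of local cohomology as a quadratic space comes from \cite{PR}; see also \cite{BKNO} for rank two. Our first-order term is a mod $3$ form of the tame height of Mazur and Tate \cite{MT}, written with a Bockstein map as in \cite{Ne}. For a fixed form, congruences between twists of $p$-power order are exploited in \cite{FKK, KN}.

Section 2 fixes the notation and states the Main Theorem. Section 3 constructs the characters and studies Kato's classes. The proofs are completed in Section 4, and Section 5 describes what remains open.

\section{\bf Notations and statement of Main Theorem}

\subsection{Notation}

\begin{itemize}
\item We fix embeddings of $\Qb$ into $\mathbb{C}$ and into $\Qb_3$.
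\item $E$: a finite extension of $\Q_3$, enlarged when necessary, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\F$.
\item $\sigma_b$: the automorphism of a cyclotomic field that raises roots of unity to the power $b$. A Dirichlet character $\theta$ is a Galois character through $\theta(\sigma_b)=\theta(b)$.
\item $\eta=\left(\frac{-4}{\cdot}\right)$ and $\omega=\left(\frac{-3}{\cdot}\right)$, so that $\mu_3\cong\F_3(\omega)$.
\item $\zeta=e^{2\pi i/12}$, $K=\Q(\zeta)$ and $u=2+\sqrt3$.
\item $G_S$: the Galois group of the maximal extension of $\Q$ unramified outside $S\cup\{\infty\}$. We put $\Sigma=\{2,3\}$.
\item $D_v$: a decomposition group at $v$, and $\inv_v$: the local invariant.
\item $f$: a newform of even weight $k\geq2$ on $\Gamma_0(N)$, where $N=3^n$ and $n\geq0$.
\item $L_S(f,\theta,s)$: the twisted $L$-function without its Euler factors in $S$.
\item $V(f)$: the representation over $E$ attached to $f$, normalized as in \cite{Ka}, and $V=V(f)(k/2)$. It is irreducible \cite{Ri2} and unramified outside $3$, and the determinant gives an alternating pairing $V\times V\to E(1)$.
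\item $H^1_e\subset H^1_f$: the subspaces of Bloch and Kato \cite{BK}, and $\exp^*$: the dual exponential map at $3$.
\item For a class $x$ over $\Q(\mu_t)$ with values in $X$ and a character $\theta$ modulo $t$, we write $x^\theta\in H^1(\Q,X\otimes\theta)$ for the corestriction of $x\otimes1$. Its restriction to $\Q(\mu_t)$ is $\sum_b\theta(b)\sigma_bx$.
\end{itemize}

\subsection{\bf Statement of Main Theorem}

For each $m\geq1$ we define in Section \ref{primes} a set of primes $\cP_m$ by a Chebotarev condition that does not involve $f$. Every $\ell\in\cP_m$ satisfies
\begin{equation}\label{cond}
\ell\equiv3 \ (\mathrm{mod}\ 4),\quad \ell\equiv1\ (\mathrm{mod}\ 3^m),\quad 2\in(\F_\ell^\times)^3,\quad 3\in(\F_\ell^\times)^{3^m}.
\end{equation}

\begin{thm}[{\bf Main Theorem}]\label{main}
The set $\cP_m$ has density at least $1/(6\cdot9^m)$. Let $\ell\in\cP_m$, let $\psi\neq1$ be a character modulo $\ell$ of order dividing $3^m$, and put $\chi=\eta\psi$. Then for every $n\geq0$, every even $k\geq2$ and every newform $f$ of weight $k$ on $\Gamma_0(3^n)$ we have
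\begin{enumerate}
\item $L(f,\chi,k/2)\neq0$;
\item $H^1_f(\Q,V\otimes\chi)=0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $\chi$ be as in Theorem \ref{main}.
\begin{enumerate}
\item For every $k$, the $d=\dim S_k(SL_2(\Z))$ linear forms
\[
F\longmapsto L(T_\nu F,\chi,k/2)\qquad(1\leq\nu\leq d)
\]
are a basis of the dual of $S_k(SL_2(\Z))$.
\item For every $n$, the character $\chi$ does not occur in $J_0(3^n)(\Q(\mu_{4\ell}))\otimes\mathbb{C}$.
\end{enumerate}
\end{cor}

\begin{example}\label{ex}
\begin{enumerate}
\item Take $m=1$. For at least two thirds of the primes $\ell\equiv7\pmod{12}$ modulo which $2$ and $3$ are cubes, both sextic characters $\eta\psi$ of conductor $4\ell$ work in all weights.
\item In level one and weight $k\equiv2\pmod4$ the conditions can be relaxed to $\ell\equiv7\pmod{12}$ and $\psi(3)=1$ (Proposition \ref{plus}). Since $3^{22}\equiv1\pmod{67}$, this applies to the two cubic characters $\psi$ modulo $67$.
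\end{enumerate}
\end{example}

\begin{rmk}
The theorem has no hypothesis on the root number of $f$ or of $f\otimes\eta$. In level one and weight divisible by $4$ we have $L(f,\eta,k/2)=0$, so (1) does not come from a congruence with a nonzero quadratic twist.
\end{rmk}

\section{\bf Galois cohomology and zeta elements}

\subsection{\bf The twist by $\eta$}

\begin{lem}\label{coh}
Let $S=\Sigma$, or $S=\Sigma\cup\{\ell\}$ with a prime $\ell\equiv7\pmod{12}$. Let $X$ be a finitely generated $\Z_3$-module with a continuous action of $G_S$, each simple subquotient of which is $\F_3(\eta)$ or $\F_3(\eta\omega)$.
\begin{enumerate}
\item $H^0(G_S,X)=H^2(G_S,X)=0$.
\item $H^1(G_S,\F_3(\eta\omega))=0$, and $H^1(G_S,\F_3(\eta))$ is the line spanned by the Kummer class of $u$.
\item $H^*(\Q_v,X)=0$ for $v\in S\setminus\{3\}$, and $H^0(\Q_3,X)=H^2(\Q_3,X)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
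We may assume that $X$ is simple. The field $K$ has class number one, and it has one prime above $2$ and one above $3$. On the two primes above $\ell$ the group $\Gal(K/\Q)$ acts through $\omega$. By Kummer theory
\[
H^1(\cO_K[1/S],\mu_3)=\cO_K[1/S]^\times\otimes\F_3,\qquad H^2(\cO_K[1/S],\mu_3)\subset\bigoplus_{v\mid S}\F_3 .
\]
The group on the right involves only the characters $1$ and $\omega$. The first group has the basis $\zeta^4,u,2,3$ when $S=\Sigma$, with characters $\omega,\eta\omega,1,1$, and the prime $\ell$ adds the characters $1$ and $\omega$. Since $\F_3(\eta)=\mu_3\otimes\eta\omega$ and $\F_3(\eta\omega)=\mu_3\otimes\eta$, this proves (1) and (2).

Both $\eta$ and $\eta\omega$ are nontrivial on $D_v$ for every $v\in S$, and they are Cartier dual to each other. So (3) follows from local duality and the local Euler characteristic formula.
\end{proof}

Thus $H^1(G_S,-)$ is exact on such modules. Suppose moreover that $X$ is free of rank two over a local ring $R$ finite over $\Z_3$, and that its reduction has the constituents $\eta$ and $\eta\omega$. Then
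\begin{equation}\label{free}
H^1(G_S,X)\ \text{is free of rank one over } R,\ \text{compatibly with base change.}
\end{equation}
Indeed, its cohomology is computed by a perfect complex, whose reduction has cohomology of dimension one, placed in degree one.

\subsection{\bf Modular curves of $3$-power level}

As in \cite{Ka}, let $Y(M)$ be the affine modular curve over $\Q$ of full level $M\geq3$, with universal elliptic curve $\cE$. Its field of constants is $\Q(\mu_M)$. For $a\geq1$ put
\[
\cV=\Sym^{k-2}(T_3\cE)(2-k/2),\qquad H_a=H^1(Y(3^a)_{\Qb},\cV).
\]
The module $H_a$ is unramified outside $3$ and carries a commuting action of $GL_2(\Z/3^a)$. Let $\Gamma_a$ be the kernel of $GL_2(\Z/3^a)\to GL_2(\F_3)$. It is a $3$-group.

Over $\Q(\mu_3)$ the curve $Y(3)$ is the projective line minus four rational cusps, on which $SL_2(\F_3)$ acts doubly transitively. Let $\mathcal{D}$ be the space of $\F_3$-valued divisors of degree zero on the cusps. The level structure $(e_1,e_2)$ trivializes $\cV/3$, and residues give
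\begin{equation}\label{H1}
H_1/3\cong\operatorname{Ind}_{\Q(\mu_3)}^{\Q}\bigl(\mathcal{D}\otimes\Sym^{k-2}\F_3^2\otimes\mu_3\bigr).
\end{equation}

\begin{lem}\label{mod}
Each simple subquotient of $H_a$ is $\F_3$ or $\F_3(\omega)$. The trace identifies $H_1$ with the $\Gamma_a$-coinvariants of $H_a$.
\end{lem}

\begin{proof}
Let $\pi:Y(3^a)\to Y(3)$ be the projection, which is \'etale with group $\Gamma_a$. Then $H_a=H^1(Y(3)_{\Qb},\pi_*\cV)$. As $Y(3)$ is affine, the functor $H^1(Y(3)_{\Qb},-)$ is right exact on lisse sheaves. This gives the second assertion. The monodromy of $\pi_*\cV/3$ on $Y(3)$ is a $3$-group, so this sheaf is a successive extension of constant sheaves $\F_3$. The first assertion follows, because $\Gal(\Qb/\Q(\mu_3))$ acts trivially on $H^1(Y(3)_{\Qb},\F_3)$.
\end{proof}

From now on $a=\max(n,1)$. The trace to $Y_1(N)$, followed by the projection to the part belonging to $f$, is a map
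\[
\pr:H_a\otimes\cO\longrightarrow V .
\]
Its image $T$ is a stable lattice. By Lemma \ref{mod}, and since the determinant of $T/\varpi$ is $\omega$, the semisimplification of $T/\varpi$ is $1\oplus\omega$.

\subsection{\bf The primes $\cP_m$ and the local pairing}\label{primes}

Let $B_0$ be the extension of $\F_3$ by $\mu_3$ given by the Kummer class of $3$, and put $B=B_0\otimes\eta$. The only proper nonzero submodule of $B$ is $\F_3(\eta\omega)$. The determinant is a perfect alternating pairing $\langle\ ,\ \rangle:B\times B\to\mu_3$, and we write $\mu_3$ additively.

By Lemma \ref{coh}, $H^1(G_\Sigma,B)$ maps isomorphically onto the line $H^1(G_\Sigma,\F_3(\eta))$. Fix a cocycle $z_0$ whose class spans it. The class of $z_0\cup z_0$ lies in $H^2(G_\Sigma,\mu_3)\subset\operatorname{Br}(\Q)$. Its invariant at $2$ vanishes by Lemma \ref{coh}(3), so the class is zero by reciprocity. Fix a continuous cochain $w:G_\Sigma\to\mu_3$ with $dw=z_0\cup z_0$, that is,
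\begin{equation}\label{w}
w(gh)=w(g)+gw(h)-\langle z_0(g),gz_0(h)\rangle .
\end{equation}

Put $F_m=\Q(\mu_{3^m},3^{1/3^m},2^{1/3})$. Its degree divides $2\cdot9^m$, so $i\notin F_m$. Let $C\subset G_\Sigma$ be the set of elements that fix $F_m$ and send $i$ to $-i$. They act on $B$ by $-1$. We define $\cP_m$ as the set of primes $\ell\geq5$ that have a Frobenius element $\sigma\in G_\Sigma$ with
\begin{equation}\label{frob}
\sigma\in C,\qquad z_0(\sigma)=0,\qquad w(\sigma)\neq0 .
\end{equation}
The first condition is equivalent to \eqref{cond}.

\begin{prop}\label{dens}
The set $\cP_m$ has density at least $1/(6\cdot9^m)$.
\end{prop}

\begin{proof}
Let $G'\subset G_\Sigma$ be the subgroup fixing $F_m(i)$, so that $C$ is a coset of $G'$. The restriction of $z_0$ to $G'$ is an equivariant homomorphism, and we claim that it is onto $B$. A central element of $\Gal(F_m(i)/\Q)$ acts on $\F_3(\eta)$ by $-1$, so this group has no first cohomology with values in $\F_3(\eta)$. Hence $z_0(G')$ maps onto the quotient $\F_3(\eta)$ of $B$. Being a submodule, it equals $B$.

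For $g,h\in G'$ and $\gamma=ghg^{-1}h^{-1}$ we have $z_0(\gamma)=0$, and \eqref{w} gives
\[
w(\gamma)=w(gh)-w(hg)=-2\langle z_0(g),z_0(h)\rangle .
\]
Choose $g,h$ for which this is nonzero. Put $C_0=\{\sigma\in C:z_0(\sigma)=0\}$. Then $C_0\gamma=C_0$ and $w(\sigma\gamma)=w(\sigma)+w(\gamma)$ for $\sigma\in C_0$. So $w$ is nonzero on two thirds of $C_0$.

For $g\in G'$ and $\sigma\in C$ we have $z_0(g\sigma g^{-1})=z_0(\sigma)+2z_0(g)$. Thus every fibre of $z_0:C\to B$ is a conjugate of $C_0$. It follows that at least two thirds of $C$ are conjugate to an element satisfying \eqref{frob}. These conditions depend only on a finite quotient of $G_\Sigma$, and $C$ has measure at least $1/(4\cdot9^m)$. Now apply Chebotarev's theorem.
\end{proof}

If $\psi$ is unramified at $3$ and $\psi(3)=1$, then $H^1(\Q_3,V\otimes\eta\psi)=H^1(\Q_3,V\otimes\eta)$. This space carries the symmetric Tate pairing $(x,x')_3=\inv_3(x\cup x')$.

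\begin{prop}\label{aniso}
Let $\ell$ and $\chi=\eta\psi$ be as in Theorem \ref{main}, and $S=\Sigma\cup\{\ell\}$. Then $(x,x)_3\neq0$ for every nonzero $x\in H^1(G_S,V\otimes\chi)$.
\end{prop}

\begin{proof}
Let $G$ be the quotient of order $3^m$ of $\Gal(\Q(\mu_\ell)/\Q)$, let $s$ be a generator, and let $\phi:G_S\to G\to\F_3$ be the homomorphism with $\phi(s)=1$. By \eqref{cond}, $D_3$ has trivial image in $G$, and $\phi$ vanishes on $D_2$.

\emph{Step 1: a computation modulo $3$.} Let $A=\F_3[\varepsilon]/(\varepsilon^2)$ and $M=B\otimes A(1+\varepsilon\phi)$. By Lemma \ref{coh} there is a cocycle $z$ of $G_S$ with values in $M$ that reduces to $z_0$ modulo $\varepsilon$. Its class generates $H^1(G_S,M)$. We show that
\begin{equation}\label{first}
\inv_3(z\cup z)=\pm\varepsilon .
\end{equation}
The cocycle $z\cup z$ takes values in $\mu_3\otimes A(1+2\varepsilon\phi)$. The cochain $\widetilde w=w\otimes1$, with values in the same module, satisfies $d\widetilde w=dw+2\varepsilon\,\phi\cup w$. Hence
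\[
z\cup z-d\widetilde w=\varepsilon y
\]
for a $2$-cocycle $y$ of $G_S$ with values in $\mu_3$.

For $v=2,3$ the character $\phi$ vanishes on $D_v$, so $\inv_v(z\cup z)=\varepsilon\inv_v(y)$. As $H^1(\Q_2,M)=0$, we get $\inv_2(y)=0$.

At $\ell$ choose $D_\ell$ so that its Frobenius satisfies \eqref{frob}. Then $z_0$ vanishes on $D_\ell$, and $w$ restricts to a nonzero unramified homomorphism. By Lemma \ref{coh}(3), $z|_{D_\ell}$ is the coboundary of some $t\in M$. The reduction of $t$ lies in $B^{D_\ell}=0$. So $z|_{D_\ell}$ has values in $\varepsilon M$, and the cochain $z\cup z$ is zero on $D_\ell$. Therefore $y=-2\,\phi\cup w$ on $D_\ell$. Since $\phi$ is ramified at $\ell$, we obtain $\inv_\ell(y)\neq0$. Global reciprocity gives $\inv_3(y)=-\inv_\ell(y)\neq0$, which is \eqref{first}.

\emph{Step 2: lifting to characteristic zero.} By Ribet's lemma \cite[Proposition 2.1]{Ri1}, $V$ has a stable lattice $T'$ whose reduction is a non-split extension of $\F$ by $\F(\omega)$. The group $H^1(G_{\{3\}},\mu_3)$ is spanned by the Kummer class of $3$, so $T'/\varpi\cong B_0\otimes\F$. Put $U=T'\otimes\eta$ and $\mathbf U=U\otimes_{\cO}\cO[G]$, where $G_S$ acts on $\cO[G]$ by the tautological character.

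By \eqref{free}, $H^1(G_S,\mathbf U)$ has a basis $\mathbf x$ over the local ring $\cO[G]$. Since $D_3$ acts trivially on $\cO[G]$, we can form
\[
Q=\inv_3(\mathbf x\cup\mathbf x)\in\cO[G].
\]
Under the augmentation, $\mathbf x\cup\mathbf x$ becomes a class in $H^2(G_S,\cO(1))$ whose invariants at $2$ and $\ell$ vanish. Its invariant at $3$ then vanishes too. Hence $Q=(s-1)Q'$ with $Q'\in\cO[G]$.

Now apply the map $\cO[G]\to A\otimes\F$ with $s\mapsto1+\varepsilon$. It takes $\mathbf U$ to $M\otimes\F$, and it takes $\mathbf x$ to a unit multiple of the class of $z$. By \eqref{first} the image of $Q$ is nonzero, so $Q'$ is a unit. Consequently
\[
\psi(Q)=(\psi(s)-1)\,\psi(Q')\neq0 .
\]
The image of $\mathbf x$ under $\psi$ spans $H^1(G_S,V\otimes\chi)$, and its self-pairing is $\psi(Q)$.
\end{proof}

\subsection{\bf Kato's zeta elements}\label{kato}

In this subsection $\ell\equiv7\pmod{12}$ is any prime, $\psi\neq1$ is a character modulo $\ell$ of $3$-power order, $\chi=\eta\psi$ and $S=\Sigma\cup\{\ell\}$. Fix an integer $c>1$ prime to $\ell$ with $c\equiv1\pmod{3^a}$ and $c\equiv3\pmod4$.

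We recall what we need from \cite{Ka}. The Siegel units ${}_cg_{\alpha,\beta}$ on $Y(M)$ equal $g_{\alpha,\beta}^{c^2}/g_{c\alpha,c\beta}$ up to roots of unity, where for $0\leq\alpha<1$
\begin{equation}\label{siegel}
g_{\alpha,\beta}=q^{B_2(\alpha)/2}\prod_{\nu\geq0}(1-q^{\nu+\alpha}e^{2\pi i\beta})\prod_{\nu>0}(1-q^{\nu-\alpha}e^{-2\pi i\beta})
\end{equation}
and $B_2(X)=X^2-X+\frac16$ \cite[\S1]{Ka}. For $3\mid M$ the symbols
\[
b_M=\{{}_cg_{1/M,0},\ {}_cg_{0,1/M}\}\in K_2(Y(M))
\]
are norm compatible under $M\mapsto3M$. Let $r\in\Z$ and $1\leq j\leq k-1$. Kato multiplies the Galois symbol of $b_{3^\nu M}$ modulo $3^\nu$ by the monomial $e_1^{j-1}e_2^{k-1-j}$ in the basis of $\cE[3^\nu]$ and by the $(-r)$-th power of its Weil pairing. He then takes the trace to $Y(M)$, applies the Hochschild--Serre map and passes to the limit in $\nu$ \cite[\S8.4]{Ka}. The result is a class
\[
{}_{c,c}z^{(3)}_{M,M}(k,r,j)\in H^1\bigl(\Q,\ H^1(Y(M)_{\Qb},\Sym^{k-2}(T_3\cE)(2-r))\bigr),
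\]
unramified outside $M$. These classes are again compatible under $M\mapsto3M$.

For $\xi\in SL_2(\Z)$, translate this class by $\xi$, take the trace to $Y_1(N)\otimes\Q(\mu_t)$ and project to $f$. Here $M$ is a multiple of $tN$ with the same prime divisors as $3t$. This gives classes
\[
z_t(r)=z_t(r,j,\xi)\in H^1(\Q(\mu_t),V(f)(k-r)),
\]
see \cite[\S\S8.9, 8.11]{Ka}. They have the following properties.

\begin{itemize}
\item[(K1)] For fixed $r$ the classes $z_{4\ell3^\nu}(r)$, $\nu\geq0$, are norm compatible. The systems for different $r$ correspond under Tate twist \cite[\S8.4, Proposition 8.12]{Ka}.
\item[(K2)] The corestriction of $z_{4\ell}(r)$ to $\Q(i)$ is
\[
\bigl(1-a_f(\ell)\ell^{-r}\sigma_\ell^{-1}+\ell^{k-1-2r}\sigma_\ell^{-2}\bigr)z_4(r)
\]
\cite[Proposition 8.12]{Ka}.
\item[(K3)] Let $\theta$ be a character modulo $t=4\ell3^\nu$. With respect to the basis $f$ of the space of differentials,
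\[
\exp^*\bigl(z_t(k-1)^\theta\bigr)=C_{\theta(-1)}\,P(\theta(c))\,L_S(f,\theta,k-1).
\]
Here $P$ is a rational Laurent polynomial depending only on $c,j,k$, the complex constants $C_{\pm1}$ depend only on $f,j,\xi$, and the right side is algebraic \cite[Theorems 6.6 and 9.7]{Ka}.
\item[(K4)] The Iwasawa cohomology $\mathbf H=\varprojlim_\nu H^1(\Z[\mu_{3^\nu},1/3],T\otimes\chi)\otimes\Q$ is free of rank one over $\Lambda=\cO[[\Z_3^\times]]\otimes\Q$. It contains a class $\mathbf z$ with the following property. For $1\leq r\leq k-1$ and every character $\vartheta$ of $3$-power conductor, the specialization of $\mathbf z$ in $H^1(\Q,V(f)(k-r)\otimes\chi\vartheta)$ has dual exponential
\[
C'_{r,\vartheta(-1)}\,L_S(f,\chi\vartheta,r),\qquad C'_{r,\pm1}\neq0 .
\]
This is \cite[Theorems 12.4(2) and 12.5(1)]{Ka} for the newform $f\otimes\overline\chi$. The same holds with $\chi$ and $S$ replaced by $\eta$ and $\Sigma$.
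\end{itemize}

For $t\in\{4,4\ell\}$, let $x_{t,a}(j)\in H^1(\Q(\mu_t),H_a)$ be the trace of ${}_{c,c}z^{(3)}_{M,M}(k,k/2,j)$, with $M=3^at$, along $Y(M)\to Y(3^a)\otimes\Q(\mu_t)$. Then
\begin{equation}\label{zx}
z_t(k/2,j,\xi)=\pr\bigl(\xi^*x_{t,a}(j)\bigr).
\end{equation}
In particular these classes have values in the lattice $T$. We write $\cH(X)=H^1(G_\Sigma,X\otimes\eta)$. By Lemmas \ref{coh} and \ref{mod} this functor is exact on subquotients of sums of copies of $H_a$.

\begin{prop}\label{gen}
The classes $x_{4,a}(j)^\eta$, $1\leq j\leq k-1$, generate $\cH(H_a)$ over $\Z_3[GL_2(\Z/3^a)]$.
\end{prop}

\begin{proof}
By exactness and Lemma \ref{mod}, the $\Gamma_a$-coinvariants of $\cH(H_a)/3$ are $\cH(H_1/3)$, and $x_{4,a}(j)$ maps to $x_{4,1}(j)$. By Nakayama's lemma over the local ring $\Z_3[\Gamma_a]$, it suffices to prove that the $SL_2(\F_3)$-translates of the classes $x_{4,1}(j)^\eta$ span $\cH(H_1/3)$.

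By \eqref{H1} and Shapiro's lemma,
\[
H^1(\Q(i),H_1/3)=\mathcal{D}\otimes\Sym^{k-2}\F_3^2\otimes K^\times/K^{\times3}.
\]
The subspace $\cH(H_1/3)$ is obtained by replacing the last factor by the part of $\cO_K[1/6]^\times\otimes\F_3$ on which $\Gal(K/\Q(\mu_3))$ acts by $-1$. This part is $\F_3u$, and the projection onto it kills the roots of unity.

The sheaf $\cV/3$ is constant on $Y(12)$. So, up to sign, $x_{4,1}(j)$ modulo $3$ is the tensor product of $e_1^{j-1}e_2^{k-1-j}$ with the divisor of tame symbols of the norm of $b_{12}$ along $Y(12)\to Y(3)\otimes\Q(i)$. Both curves are geometrically connected over $K$, and all their cusps are $K$-rational. The tame symbol of the norm at a cusp is the product of the tame symbols of $b_{12}$ at the cusps above it. We compute these modulo roots of unity, writing $\sim$ for equality in this sense.

The cusps of $Y(12)$ over $K$ correspond to the pairs of vectors $v,v'\in(\Z/12)^2$ of determinant $1$, modulo $\pm1$ and the shear $(v_1,v_2)\mapsto(v_1,v_1+v_2)$. At such a cusp $b_{12}$ becomes $\{{}_cg_{v/12},{}_cg_{v'/12}\}$, and $q^{1/12}$ is a uniformizer.

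Put $\kappa=\eta\omega$, which is $1$ on $\pm1$ and $-1$ on $\pm5$ modulo $12$. Then $\kappa(c)=-1$. For $b\in(\Z/12)^\times$, represented between $0$ and $12$, we have
\[
1-\zeta^b\sim(1-\zeta)^{\kappa(b)},\qquad 6B_2(b/12)=\frac1{24}+\frac{\kappa(b)}2 .
\]
By \eqref{siegel}, the leading coefficient of ${}_cg_{v/12}$ is a root of unity unless $v_1=0$. For $v=(0,b)$ it is $\sim(1-\zeta)^{\kappa(b)(c^2+1)}$. There are two cusps with $v_1=0$, given by $b=1$ and $b=5$. They lie over one cusp $p_1$ of $Y(3)$. At each of them $v'_1=-b^{-1}$, so the order of ${}_cg_{v'/12}$ is
\[
\frac{c^2-1}{24}+\kappa(b)\,\frac{c^2+1}2 .
\]
Hence the tame symbol of the norm at $p_1$ is $\sim(1-\zeta)^{\pm h}$, where
\[
h=\sum_{b=1,5}\kappa(b)(c^2+1)\Bigl(\frac{c^2-1}{24}+\kappa(b)\frac{c^2+1}2\Bigr)=(c^2+1)^2\equiv1\pmod3 .
\]
The two cusps with $v'_1=0$ lie over a cusp $p_2\neq p_1$ and contribute the inverse. All other cusps contribute roots of unity. Since $(1-\zeta)^2\sim u^{-1}$, we find
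\[
x_{4,1}(j)^\eta\equiv\pm\,([p_1]-[p_2])\otimes e_1^{j-1}e_2^{k-1-j}\otimes u\pmod 3 .
\]
The monomials span $\Sym^{k-2}\F_3^2$, and $SL_2(\F_3)$ is doubly transitive on the cusps. So the translates of these classes span $\mathcal{D}\otimes\Sym^{k-2}\F_3^2\otimes u=\cH(H_1/3)$.
\end{proof}

\begin{prop}\label{nonzero}
There are $j$ and $\xi$ such that $z_{4\ell}(k/2,j,\xi)^\chi$ is nonzero in $H^1(G_S,V\otimes\chi)$.
\end{prop}

\begin{proof}
The map $\cH(H_a)\otimes\cO\to\cH(T/\varpi)$ induced by $\pr$ is surjective, and its target is nonzero by \eqref{free}. By Proposition \ref{gen}, some class $\pr(g^*x_{4,a}(j))^\eta$ with $g\in GL_2(\Z/3^a)$ is nonzero modulo $\varpi$.

The map $\pr$ is invariant under the subgroup of $GL_2(\Z/3^a)$ that defines $Y_1(N)$, and the determinant is surjective on this subgroup. So we may take $g$ to be the reduction of some $\xi\in SL_2(\Z)$. By \eqref{zx}, the class $z_4(k/2,j,\xi)^\eta$ is nonzero modulo $\varpi$.

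The groups $H^1(G_S,T\otimes\eta)$ and $H^1(G_S,T\otimes\chi)$ are torsion free by \eqref{free}. As $\eta(\ell)=-1$, property (K2) gives, in the first of them,
\[
z_{4\ell}(k/2)^\eta=\bigl(1+a_f(\ell)\ell^{-k/2}+\ell^{-1}\bigr)\,z_4(k/2)^\eta .
\]
The semisimplification of $T/\varpi$ is $1\oplus\omega$ and $\ell\equiv1\pmod3$, so $a_f(\ell)\equiv2\pmod\varpi$. The factor is therefore congruent to $4$, and is a unit. Finally $\chi\equiv\eta\pmod\varpi$, so $z_{4\ell}(k/2)^\chi$ and $z_{4\ell}(k/2)^\eta$ have the same reduction, which is nonzero.
\end{proof}

Property (K3) concerns $r=k-1$. We carry it to the center by the argument of \cite[\S13]{Ka}.

\begin{prop}\label{recip}
If $L(f,\chi,k/2)=0$, then $\exp^*\bigl(z_{4\ell}(k/2,j,\xi)^\chi\bigr)=0$ for all $j$ and $\xi$.
\end{prop}

\begin{proof}
For $k=2$ this is (K3). Let $k\geq4$. By (K1) there is a class $\mathbf y\in\mathbf H$ whose specialization at $(r,\vartheta)$ is $z_{4\ell3^\nu}(r)^{\chi\vartheta}$, for $\vartheta$ of conductor $3^\nu$.

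The numbers $L_S(f,\chi\vartheta,k-1)$ are nonzero, being absolutely convergent Euler products. By (K3) and (K4), at each point $(k-1,\vartheta)$ the dual exponential of $\mathbf z$ is nonzero, and that of $\mathbf y$ is obtained from it by multiplying by
\[
C''_{\vartheta(-1)}\,P(\chi(c)\vartheta(c)).
\]
The two constants $C''_{\pm1}$ are algebraic, and we may assume that they lie in $E$. These multipliers are the values at $(k-1,\vartheta)$ of one element $\lambda\in\Lambda$: on each of the two components of $\Lambda$ it is a Laurent polynomial in $\sigma_c$.

Write $\mathbf y-\lambda\mathbf z=\lambda'\mathbf e$, where $\mathbf e$ is a basis of $\mathbf H$. The dual exponential of $\mathbf e$ is nonzero at all the points $(k-1,\vartheta)$, because that of $\mathbf z$ is. So $\lambda'$ vanishes at all of them, and $\lambda'=0$ by Weierstrass preparation. Thus $\mathbf y=\lambda\mathbf z$. Specializing at $(k/2,1)$ and using (K4) proves the claim.
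\end{proof}

\section{\bf Proofs}

\subsection{\bf Proof of Theorem \ref{main} (Main Theorem)}

The density statement is Proposition \ref{dens}.

Put $W=V\otimes\eta$. Since $\psi(3)=1$, the restrictions of $V\otimes\chi$ and $W$ to $D_3$ agree. The representation $W$ is de Rham at $3$, and $W\cong W^*(1)$. By \cite{Sa}, the eigenvalues of Frobenius on $D_{\mathrm{cris}}(W)$ are the numbers $-3^{-k/2}\alpha$, where $\alpha$ runs over the reciprocal roots of the Euler factor of $f$ at $3$. We have $|\alpha|\leq3^{(k-1)/2}$, so $1$ is not an eigenvalue. Hence $H^1_e(\Q_3,W)=H^1_f(\Q_3,W)$.

The kernel of $\exp^*$ is the orthogonal complement of $H^1_e$, and $H^1_f$ is its own orthogonal complement \cite[\S3]{BK}. Therefore
\begin{equation}\label{iso}
\ker(\exp^*)=H^1_f(\Q_3,W),\ \text{and the pairing } (\ ,\ )_3\ \text{vanishes on it.}
\end{equation}

{\bf (2)} A class $x\in H^1_f(\Q,V\otimes\chi)$ lies in $H^1(G_S,V\otimes\chi)$ and satisfies $(x,x)_3=0$ by \eqref{iso}. By Proposition \ref{aniso} it is zero.

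{\bf (1)} By Proposition \ref{nonzero} there is a nonzero class $x=z_{4\ell}(k/2,j,\xi)^\chi$ in $H^1(G_S,V\otimes\chi)$. Suppose that $L(f,\chi,k/2)=0$. Then $\exp^*(x)=0$ by Proposition \ref{recip}, and so $(x,x)_3=0$ by \eqref{iso}. This contradicts Proposition \ref{aniso}. \qed

\subsection{\bf Proof of Corollary \ref{cor}}

{\bf (1)} Write $F=\sum_fc_ff$ in the basis of normalized eigenforms. Then $L(T_\nu F,\chi,k/2)$ is the $\nu$-th Fourier coefficient of $\sum_fc_fL(f,\chi,k/2)f$. A cusp form whose first $d$ coefficients vanish is zero. So if the $d$ linear forms vanish at $F$, then every $c_f$ vanishes, by Theorem \ref{main}(1).

{\bf (2)} The space $V_3(J_0(3^n))\otimes E$ is a sum of representations $V$ attached to newforms of weight $2$ and level dividing $3^n$. The Kummer map embeds the $\chi$-part of the Mordell--Weil group, tensored with $E$, into the sum of the groups $H^1_f(\Q,V\otimes\overline\chi)$. These vanish by Theorem \ref{main}(2), applied to $\overline\psi$. \qed

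\subsection{\bf Explicit characters}

The next statement justifies Example \ref{ex}(2).

\begin{prop}\label{plus}
Let $\ell\equiv7\pmod{12}$ be a prime and let $\psi\neq1$ be a character modulo $\ell$ of $3$-power order with $\psi(3)=1$. If $L(f,\eta,k/2)\neq0$, then $L(f,\eta\psi,k/2)\neq0$. In particular this holds for every eigenform of level one and weight $k\equiv2\pmod4$.
\end{prop}

\begin{proof}
By Lemma \ref{coh}(3) and local duality, $H^1(\Q_3,T\otimes\eta)$ is free of rank two and its pairing is perfect. Let $x$ and $x_\psi$ be the localizations at $3$ of generators of $H^1(G_S,T\otimes\eta)$ and of $H^1(G_S,T\otimes\eta\psi)$. They are unit multiples of each other modulo $\varpi$.

The unit $-u$ is congruent to $1-\sqrt3$ modulo $3$, so $u$ is not a cube in $\Q_3(\zeta)$. By Lemma \ref{coh}, localization at $3$ is therefore injective on $H^1(G_S,(T/\varpi)\otimes\eta)$, and $x$ is primitive. It is isotropic by global reciprocity. Complete it to a hyperbolic basis $x,x'$. The only isotropic lines are $Ex$ and $Ex'$.

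The Euler factor at $3$ is nonzero at the center, so the hypothesis and (K4) give $\exp^*(x)\neq0$. By \eqref{iso} it follows that $\ker(\exp^*)\subset Ex'$. The congruence between $x_\psi$ and $x$ shows that $x_\psi\notin Ex'$. So $\exp^*$ is injective on $H^1(G_S,V\otimes\eta\psi)$, and Propositions \ref{nonzero} and \ref{recip} give the first claim.

The second claim follows from \cite[Theorem 1.2]{Xue} for the discriminant $-4$.
\end{proof}

\section{\bf Conclusion}

A real character can give non-vanishing in at most half of the weights, and the known proofs for real characters pass through half-integral weight. We have shown that a non-real character can give non-vanishing in all weights. The form $f$ enters the argument only through its residual representation. The Hodge filtration at $3$, which varies with the weight and the level, enters only through the fact that it defines an isotropic line.

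Two problems remain. First, our characters are congruent to $\eta$ modulo a prime above $3$ and satisfy $\chi(3)=-1$. We prove nothing about an arbitrary non-real character. Second, the level is restricted to powers of $3$. We used this twice: all the forms are Eisenstein modulo $3$, and Kato's classes can be read off at the cusps of $Y(3)$. It is natural to ask whether, for every level $N$, one character works for all newforms on $\Gamma_0(N)$ of all weights. Along the present lines this would need a substitute for Proposition \ref{gen} for the residual representations that are not Eisenstein.

\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{BF} \textsc{O. Balkanova and D. Frolenkov,} Moments of $L$-functions and the Liouville--Green method, J. Eur. Math. Soc. 23 (2021), 1333--1380.

\bibitem{BK} \textsc{S. Bloch and K. Kato,} $L$-functions and Tamagawa numbers of motives, The Grothendieck Festschrift I, Birkh\"auser, 1990, 333--400.

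\bibitem{BKNO} \textsc{A. Burungale, S. Kobayashi, K. Nakamura and K. Ota,} A local sign decomposition for symplectic self-dual Galois representations of rank two, preprint (2025).

\bibitem{FKK} \textsc{J. Fearnley, H. Kisilevsky and M. Kuwata,} Vanishing and non-vanishing Dirichlet twists of $L$-functions of elliptic curves, J. London Math. Soc. 86 (2012), 539--557.

\bibitem{FK} \textsc{T. Fukaya and K. Kato,} On conjectures of Sharifi, Kyoto J. Math. 64 (2024).

\bibitem{GV} \textsc{R. Greenberg and V. Vatsal,} On the Iwasawa invariants of elliptic curves, Invent. Math. 142 (2000), 17--63.

\bibitem{Jin} \textsc{S. Jin,} Zagier's central period conjecture and determination of eigenforms by fixed quadratic twists, arXiv:2612.28377.

\bibitem{Ka} \textsc{K. Kato,} $p$-adic Hodge theory and values of zeta functions of modular forms, Ast\'erisque 295 (2004), 117--290.

\bibitem{KZ} \textsc{W. Kohnen and D. Zagier,} Values of $L$-series of modular forms at the center of the critical strip, Invent. Math. 64 (1981), 175--198.

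\bibitem{KN} \textsc{D. Kriz and A. Nordentoft,} Horizontal $p$-adic $L$-functions, preprint (2023).

\bibitem{Luo} \textsc{W. Luo,} Nonvanishing of the central $L$-values with large weight, Adv. Math. 285 (2015), 220--234.

\bibitem{MT} \textsc{B. Mazur and J. Tate,} Refined conjectures of the ``Birch and Swinnerton-Dyer type'', Duke Math. J. 54 (1987), 711--750.

\bibitem{Ne} \textsc{J. Nekov\'a\v{r},} Selmer complexes, Ast\'erisque 310 (2006).

\bibitem{PR} \textsc{B. Poonen and E. Rains,} Random maximal isotropic subspaces and Selmer groups, J. Amer. Math. Soc. 25 (2012), 245--269.

\bibitem{Ri1} \textsc{K. Ribet,} A modular construction of unramified $p$-extensions of $\Q(\mu_p)$, Invent. Math. 34 (1976), 151--162.

\bibitem{Ri2} \textsc{K. Ribet,} Galois representations attached to eigenforms with Nebentypus, Lecture Notes in Math. 601, Springer, 1977, 17--51.

\bibitem{Ro} \textsc{D. Rohrlich,} Nonvanishing of $L$-functions for $GL(2)$, Invent. Math. 97 (1989), 381--403.

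\bibitem{Sa} \textsc{T. Saito,} Modular forms and $p$-adic Hodge theory, Invent. Math. 129 (1997), 607--620.

\bibitem{Sh} \textsc{G. Shimura,} On the periods of modular forms, Math. Ann. 229 (1977), 211--221.

\bibitem{Xue} \textsc{H. Xue,} Proportion of Hecke eigenforms with nonzero central $L$-values II, arXiv:2612.44072.

\bibitem{Z} \textsc{D. Zagier,} Periods of modular forms and Jacobi theta functions, Invent. Math. 104 (1991), 449--465.

\end{thebibliography}

\end{document}
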